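# The converse of automatic conjugacy for completely random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderick, Wilson and Jordan computed the posterior of a completely random measure (CRM) and constructed a conjugate CRM prior for every exponential-family likelihood. We turn both theorems into equivalences among all priors on discrete random measures that generate finite data. Their posterior formula for the observed atoms holds, at any one sample size, exactly for mixtures of CRMs with a common weight kernel. Posterior means at observed atoms are linear at infinitely many sample sizes exactly for mixtures of their conjugate CRMs. For natural exponential families of counts, we give a necessary and sufficient condition for a given sample size to suffice. The same condition completes the Diaconis–Ylvisaker characterization for these families.

## 1. Previous results and what is new

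Broderick, Wilson and Jordan [4] proved two implications:

- Under a CRM prior, the observed atoms have independent posterior weights, with laws proportional to the prior weight measure times the likelihood.
- For an exponential-family likelihood, the "exponential CRMs" are conjugate.

James [9] obtained the CRM posterior for general score distributions. Beraha and Favaro [3] treated transform-scaled priors.

The strongest converses I know concern the Bernoulli likelihood.

- Battiston, Favaro, Roy and Teh [1] showed that a product form for the joint law at all sample sizes characterizes mixtures of Indian buffet and beta–Bernoulli models.
- Beraha, Camerlenghi and Ghilotti [2] computed the posterior under general point-process priors. They characterized Poisson, mixed Poisson and mixed binomial priors through the full predictive law of *new* features. These characterizations do not identify the Lévy measure.

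In the parametric problem, Diaconis and Ylvisaker [8] showed that a linear posterior mean characterizes the conjugate prior. Their one-observation theorem for counts requires a natural parameter space bounded above. The Poisson case is due to Johnson [10]. Chou [6] gave sufficient conditions that also cover the hyper-Poisson and log-zeta families. I know of no earlier necessary and sufficient condition.

This paper proves three new results.

1. **Theorem 1** is the converse of the posterior theorem of [4], for every discrete likelihood with fixed support.
2. **Theorem 2** is the converse of automatic conjugacy, for regular exponential families of any dimension. It uses only posterior means of individual observed traits. Both the conditional Poisson structure and the Lévy density are conclusions.
3. **Theorem 3** determines exactly which sample sizes suffice, for every regular natural exponential family on the nonnegative integers. It applies to both the nonparametric and the parametric problem.

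## 2. Statements

### The model

Let $\Psi$ (locations) and $H$ (weights) be standard Borel spaces. Order $\Psi$ by embedding it in $[0,1]$. Let $0\in\mathcal X\subseteq\{0,1,2,\dots\}$ with $|\mathcal X|\ge2$. For each $\eta\in H$, let $h(\cdot\mid\eta)$ be a strictly positive probability mass function on $\mathcal X$, measurable in $\eta$. Put
$$h_n(x\mid\eta)=\prod_{i=1}^n h(x_i\mid\eta),\qquad q_n(\eta)=1-h(0\mid\eta)^n .$$
Then $0<q_1\le q_n\le nq_1$.

A **prior** is the law of any countable point process $N=\{(\psi,\eta_\psi)\}$ on $\Psi\times H$ with distinct locations and $\sum_\psi q_1(\eta_\psi)<\infty$ almost surely. For positive weights, $N$ encodes the random measure $\sum\eta_\psi\delta_\psi$. No independence or moment assumption is made.

Given $N$, the scores $X_i(\psi)\sim h(\cdot\mid\eta_\psi)$ are independent over $i$ and over atoms, and $X_i=0$ elsewhere. The summability condition says exactly that each $X_i$ has finite support. Let $O_n$ be the set of locations at which some $X_i$, $i\le n$, is nonzero.

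A kernel $\nu=(\nu_\psi)$ from $\Psi$ to $H$ is **admissible** if $0<\int q_1\,d\nu_\psi<\infty$ for every $\psi$. The finiteness is assumption A2 of [4]. Write
$$\Psi_f=\{\psi:\nu_\psi(H)<\infty\},\qquad \Psi_\infty=\Psi\setminus\Psi_f,\qquad \bar\nu_\psi=\nu_\psi/\nu_\psi(H)\quad(\psi\in\Psi_f).$$

**Definition.** The class $\mathcal C(\nu)$ consists of the priors generated as follows.

1. Draw, with any joint law, a countable set $Y\subseteq\Psi_f$ and a diffuse measure $G$ on $\Psi_\infty$ such that
$$\sum_{\psi\in Y}\bar\nu_\psi(q_1)+\int\nu_\psi(q_1)\,G(d\psi)<\infty\quad\text{a.s.}$$
2. Give the points $\psi\in Y$ independent weights with laws $\bar\nu_\psi$. Add an independent Poisson process with intensity $G(d\psi)\nu_\psi(d\eta)$.

Thus, given $(Y,G)$, the prior is a CRM with fixed atoms $Y$ and base measure $G$.

### The posterior formula

The formula of [4] for observed atoms is the following property.

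> **(P$_n$)** Given $X_{1:n}$, the weights $\eta_\psi$, $\psi\in O_n$, are independent, with laws proportional to $h_n(X_{1:n}(\psi)\mid\eta)\,\nu_\psi(d\eta)$.

**Theorem 1.** Let $\nu$ be admissible. For an arbitrary prior, the following are equivalent:

1. The prior belongs to $\mathcal C(\nu)$.
2. (P$_n$) holds for every $n\ge1$.
3. (P$_n$) holds for some $n\ge1$.

In this case the posterior belongs to $\mathcal C(\nu')$, where $\nu'_\psi=h_n(X_{1:n}(\psi)\mid\cdot)\,\nu_\psi$.

### Exponential families

Now let
$$h(x\mid\eta)=\kappa(x)\exp\{\langle\eta,\phi(x)\rangle-A(\eta)\},\qquad \phi(x)\in\mathbb R^d.$$
Assume the family is regular and minimal: $H=\{A<\infty\}$ is nonempty and open, and $\phi(\mathcal X)$ lies in no affine hyperplane. The mean parameter is $\mu(\eta)=\nabla A(\eta)=E_\eta\phi$.

Take measurable $\xi:\Psi\to\mathbb R^d$ and $\lambda:\Psi\to\mathbb R$, with $\lambda$ bounded below, such that
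$$\nu_\psi(d\eta)=\exp\{\langle\xi(\psi),\eta\rangle-\lambda(\psi)A(\eta)\}\,d\eta \tag{1}$$
is admissible. The conjugate priors of [4], written in the natural parameter, are the case where $(Y,G)$ is deterministic, $Y$ is finite, and $(\xi,\lambda)$ is constant off $Y$. In all the examples of [4], passing to the natural parameter only shifts $(\xi,\lambda)$.

For $n$ such that $\lambda+n>0$ everywhere, consider the following property.

> **(L$_n$)** Almost surely, for every $\psi\in O_n$, we have $E[\,|\mu(\eta_\psi)|\mid X_{1:n}]<\infty$ and
> $$E[\mu(\eta_\psi)\mid X_{1:n}]=\frac{\xi(\psi)+\sum_{i\le n}\phi(X_i(\psi))}{\lambda(\psi)+n}.$$

**Theorem 2.** With $\nu$ as in (1), the following are equivalent for an arbitrary prior:

1. The prior belongs to $\mathcal C(\nu)$.
2. (L$_n$) holds for every $n\ge1$ with $\lambda+n>0$.
3. (L$_n$) holds for infinitely many $n$.

In this case the posterior is of the same form, with hyperparameters $\xi+\sum_{i\le n}\phi(X_i)$ and $\lambda+n$.

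### The exact sample size needed

Specialize to $\phi(x)=x$, and normalize $\kappa(0)=1$. The left side of (L$_n$) is then the predictive mean of $X_{n+1}(\psi)$.

Let $Z(t)=\sum_x\kappa(x)t^x$ have radius of convergence $R$. Then $H=(-\infty,\log R)$, $Z(R-)=\infty$, and $A(\eta)=\log Z(e^\eta)$, with $A=+\infty$ off $H$. Put
$$\Lambda_n=\{x_1+\dots+x_n:x_i\in\mathcal X\}\setminus\{0\},\qquad \ell_n(r)=2\sum_{m\in\Lambda_n,\ m\le r}\frac1m .$$
The criterion is
$$\int_1^\infty\frac{A(\ell_n(r)-a)}{r^2}\,dr=\infty\quad\text{for every }a\in\mathbb R. \tag{D$_n$}$$

**Theorem 3.** Fix $n\ge1$.

**(a)** If (D$_n$) holds, then (L$_n$) alone is equivalent to membership in $\mathcal C(\nu)$.

**(b)** If (D$_n$) fails, then for every admissible constant pair $(\xi,\lambda)$ with $\lambda+n>0$, some homogeneous CRM outside $\mathcal C(\nu)$ satisfies (L$_k$) for all $1\le k\le n$ with $\lambda+k>0$.

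**(c)** Consider the parametric model in which $\eta\sim\pi$ and $x_1,\dots,x_n$ are conditionally i.i.d. from $h(\cdot\mid\eta)$. If (D$_n$) holds, then an identity
$$E[\mu(\eta)\mid x_{1:n}]=\frac{\xi+\sum_i x_i}{\lambda+n},\qquad\lambda+n>0,$$
forces $\pi(d\eta)\propto e^{\xi\eta-\lambda A(\eta)}d\eta$. If (D$_n$) fails, every proper conjugate prior with $\lambda+n>0$ shares this identity with a different prior.

**Corollary 4.** Suppose $\mathcal X=\{0,1,2,\dots\}$. If $R<\infty$, or if $R=\infty$ and
$$\int_1^\infty\frac{\log Z(t)}{t^{3/2}}\,dt=\infty,$$
then linearity at any one sample size characterizes $\mathcal C(\nu)$. Otherwise, for constant $(\xi,\lambda)$, no finite set of sample sizes does. For the Conway–Maxwell–Poisson family $\kappa(x)=(x!)^{-s}$, $s>0$, the first alternative holds exactly when $s\le2$.

One more first-moment condition removes the mixing.

**Corollary 5.** Let $(\xi,\lambda)$ be constant and $\nu(H)=\infty$. A prior is the exponential CRM with intensity $G_0\otimes\nu$, for some deterministic finite diffuse $G_0$, if and only if both of the following hold:

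- (L$_n$) holds for infinitely many $n$. In the setting of Theorem 3, one $n$ satisfying (D$_n$) is enough.
- For each Borel set $B$, $E[\,|(O_2\setminus O_1)\cap B|\mid X_1]$ is a finite constant.

## 3. Proof of Theorem 1

We begin with a formula valid for every prior. Condition on $O_n=\{\psi_1<\dots<\psi_K\}$, and let $Q$ be the conditional law of the corresponding weights. Given those weights, the score vectors $x^j\in\mathcal X^n\setminus\{0\}$ are independent, with probabilities $h_n(x^j\mid\eta_j)/q_n(\eta_j)$. The posterior of the observed weights is therefore proportional to
$$Q(d\eta_1,\dots,d\eta_K)\prod_{j=1}^K\frac{h_n(x^j\mid\eta_j)}{q_n(\eta_j)}. \tag{2}$$
There are countably many score patterns, each of positive conditional probability. Hence an almost sure statement about the posterior holds, for almost every $O_n$, for all patterns simultaneously.

### 1 implies 2

This is the argument of [4, 9], applied conditionally on $(Y,G)$. Bayes' rule applies separately at each point of $Y$. By the Poisson marking theorem, the observed Poisson atoms have independent posterior weights with the laws in (P$_n$). The unobserved ones form an independent Poisson process with intensity $h(0\mid\eta)^nG(d\psi)\nu_\psi(d\eta)$.

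The laws of the observed weights do not involve $(Y,G)$, so (P$_n$) follows.

The measure $\nu'_\psi$ is finite for $\psi\in O_n$. For other $\psi$ it is finite exactly when $\nu_\psi$ is, because $\nu_\psi(q_n)<\infty$. So the posterior is the member of $\mathcal C(\nu')$ built from $(Y\cup O_n,G)$, with $(Y,G)$ drawn from its posterior.

The implication from 2 to 3 is trivial.

### 3 implies 1

The last step below is in the spirit of Mecke's characterization of Cox processes by thinning [13] and the theory of symmetric point processes [11].

Write $q=q_n$. Rescaling each $\nu_\psi$ changes neither (P$_n$) nor $\mathcal C(\nu)$, so assume $\nu_\psi(q)=1$. For measurable $g:\Psi\times H\to[0,1]$, put
$$J(g)=E\prod_{(\psi,\eta)\in N}(1-g(\psi,\eta)),\qquad \nu g(\psi)=\int g(\psi,\eta)\,\nu_\psi(d\eta).$$

**Step 1: small test functions.** Comparing (2) with (P$_n$) and using $h_n>0$ gives $Q=\bigotimes_j(q\,\nu_{\psi_j})$. Given $N$, atoms are observed independently with probability $q$. So, for $g\le q$,
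$$J(g)=E\prod_{\psi\in O_n}\Big(1-\frac{g(\psi,\eta_\psi)}{q(\eta_\psi)}\Big)=E\prod_{\psi\in O_n}(1-\nu g(\psi)). \tag{3}$$

**Step 2: if $\nu g=\nu g'<\infty$ pointwise, then $J(g)=J(g')$.**

First suppose $g,g'\le Cq$. Then $\sum_N g<\infty$ almost surely, so $z\mapsto\prod_N(1-zg)$ is entire. Its modulus is at most one on $|z-1|\le1$, since $1-zg=(1-g)+g(1-z)$.

Thus $J(zg)$ and $J(zg')$ are analytic on $|z-1|<1$. By (3) they agree for small positive $z$. They therefore agree at $z=1$.

In general, put
$$a_k=\min\{\nu(g\wedge kq),\ \nu(g'\wedge kq)\},\qquad g_k=(g\wedge kq)\,\frac{a_k}{\nu(g\wedge kq)},$$
with $0/0=1$, and define $g'_k$ likewise. The first case gives $J(g_k)=J(g'_k)$.

We have $g_k\le g$ and $g_k\to g$ pointwise. The inequality gives $\prod(1-g_k)\ge\prod(1-g)$, and finite subproducts give the matching upper bound in the limit. By bounded convergence $J(g_k)\to J(g)$, and the same holds for $g'$.

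**Step 3: an exchangeable decomposition.** For $\psi\in\Psi_\infty$, the function $r\mapsto\nu_\psi(1\wedge rq)$ is continuous, nondecreasing and unbounded. It is at most $r$, with equality for $r\le1$. Let $r_i(\psi)$ be the first point at which it equals $i$, for $i\ge0$, and set
$$e_i=(1\wedge r_iq)-(1\wedge r_{i-1}q),\qquad i\ge1.$$
These functions are measurable and satisfy
$$e_i\ge0,\qquad e_1=q,\qquad \nu e_i=1,\qquad \sum_ie_i=1.$$

Independently give each atom of $N$ over $\Psi_\infty$ the colour $i$ with probability $e_i(\psi,\eta)$. Let $Y_i$ be the set of locations of colour $i$, and let $Y$ be the set of locations of $N$ in $\Psi_f$. For measurable $u:\Psi_\infty\to[0,1]$, put
$$\Pi_i(u)=\prod_{\psi\in Y_i}(1-u(\psi)),\qquad V_g=\prod_{\psi\in Y}(1-\bar\nu g(\psi)).$$
Averaging over the colours gives
$$E\Big[V_g\prod_{i\le k}\Pi_i(u_i)\Big]=J(f),\qquad
f=\begin{cases}\bar\nu g&\text{over }\Psi_f,\\ \sum_{i\le k}u_ie_i&\text{over }\Psi_\infty.\end{cases} \tag{4}$$
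Here $\nu f=\nu g$ on $\Psi_f$, and $\nu f=\sum_i u_i$ on $\Psi_\infty$. By Step 2, (4) depends on the $u_i$ only through their sum.

Take $g=0$. The set $Y_1$ is almost surely finite because $e_1=q$. Constant test functions then show that every $Y_i$ is finite, and the symmetry of (4) shows that $(Y_i)$ is exchangeable.

By de Finetti's theorem, the $Y_i$ are conditionally i.i.d. with a random law $P$ on finite subsets of $\Psi_\infty$. Define
$$G(B)=\int|y\cap B|\,P(dy),\qquad \Phi(u)=\int\prod_{\psi\in y}(1-u(\psi))\,P(dy).$$
For each $u$, we have $k^{-1}\sum_{i\le k}\Pi_i(u)\to\Phi(u)$ almost surely.

**Step 4: identification.** Let $g\le1\wedge Cq$, let $u$ be the restriction of $\nu g$ to $\Psi_\infty$, and take an integer $r\ge C$. For distinct $i_1,\dots,i_r$, (4) and Step 2 give
$$J(g)=E\Big[V_g\prod_{j=1}^r\Pi_{i_j}(u/r)\Big].$$
Average over distinct indices in $\{1,\dots,k\}$ and let $k\to\infty$. Tuples with a repeated index have vanishing proportion, so $J(g)=E[V_g\,\Phi(u/r)^r]$.

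For finite $y$, the quantity $r\big(1-\prod_y(1-u/r)\big)$ is at most $\sum_yu$ and converges to it as $r\to\infty$. This bound and Fatou's lemma give $r(1-\Phi(u/r))\to\int u\,dG\in[0,\infty]$. Hence
$$J(g)=E\Big[\prod_{\psi\in Y}(1-\bar\nu g(\psi))\,\exp\Big(-\int\nu g\,dG\Big)\Big]. \tag{5}$$

Take $g=sq$ and let $s\downarrow0$. Then $J(sq)\to1$, so $G$ is finite and $\sum_Y\bar\nu_\psi(q)<\infty$ almost surely.

The right side of (5) is the generating functional of the process built from $(Y,G)$ in the definition of $\mathcal C(\nu)$. That process and $N$ are both finite on $\{q\ge\varepsilon\}$, and (5) covers every $g$ supported there. So they have the same law.

Finally, an atom of $G$ would produce infinitely many points at one location, since $\nu_\psi(H)=\infty$ on $\Psi_\infty$. So $G$ is almost surely diffuse. ∎

## 4. Proof of Theorem 2

We use standard facts about regular minimal families [5]. The function $A$ is convex and lower semicontinuous on $\mathbb R^d$, and smooth on $H$. Its Hessian is the positive definite matrix $\operatorname{Cov}_\eta\phi$. Consequently $\mu$ is a diffeomorphism of $H$ onto an open set $M$.

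The first lemma is a version of the identity of [8].

**Lemma 6.** Let $b>0$, and suppose $f=e^{\langle a,\eta\rangle-bA(\eta)}$ is integrable. Then $f\in C_0(H)$, and $\nabla f=(a-b\mu)f$ is integrable with integral zero.

*Proof.* Since $H$ is open and $A$ is lower semicontinuous, $f$ extends continuously by zero to $\mathbb R^d$. Being log-concave with finite positive integral, it is bounded by $Ce^{-c|\eta|}$ for some $c>0$.

On each line parallel to the $i$th axis, $f$ is unimodal. So the integral of $\partial_if$ along the line is zero, and that of $|\partial_if|$ is twice the maximum of $f$ on the line. Integrate over the other coordinates. ∎

**Lemma 7.** Let $\pi$ be a probability measure on $H$ with $\int|\mu|\,d\pi<\infty$, and let $a\in\mathbb R^d$, $b\in\mathbb R$. Suppose that, for infinitely many $k$ and all $y\in\mathcal X^k$,
$$\int\Big[(b+k)\mu(\eta)-a-\sum_{i\le k}\phi(y_i)\Big]h_k(y\mid\eta)\,\pi(d\eta)=0. \tag{6}$$
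Then $\pi(d\eta)\propto e^{\langle a,\eta\rangle-bA(\eta)}d\eta$.

*Proof.* Let $f\in C_c^\infty(H)$. Write $f=g\circ\mu$, where $g\in C_c^\infty(\mathbb R^d)$ has support $B\subset M$. Put $S=k^{-1}\sum_i\phi(y_i)$. Multiplying (6) by $g(S)$ and summing over $y$ gives
$$\int F_k\,d\pi=0,\qquad F_k(\eta)=E_\eta\big[g(S)\{k(\mu-S)+b\mu-a\}\big].$$
Fubini's theorem applies because $B$ is bounded and $\mu$ is integrable.

Taylor's formula gives
$$kE_\eta[g(S)(S-\mu)]=(\operatorname{Cov}_\eta\phi)\nabla g(\mu)+O\big(kE_\eta|S-\mu|^3\big)=\nabla f+O(k^{-1/2}),$$
uniformly on compact subsets of $H$. Hence $F_k\to-\nabla f+(b\mu-a)f$ uniformly on such sets.

To control the tails, fix $\eta_0\in H$ and put
$$I(\eta)=\min_{s\in B}\{A(\eta)-A(\eta_0)-\langle s,\eta-\eta_0\rangle\}.$$
A change of measure to $\eta_0$ gives $P_\eta(S\in B)\le e^{-kI(\eta)}$.

The convex conjugate of $A$ is finite and continuous on $M$, so it is bounded on a closed $\delta$-neighbourhood of $B$. Evaluating it at $s+\delta\eta/|\eta|$ shows that $I(\eta)\ge\delta|\eta|-C$. Thus $|\eta|$, and then $A$, are bounded above on $\{I\le1\}$. By lower semicontinuity, $\{I\le1\}$ lies in a compact subset of $H$.

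Outside that compact set, $|F_k|\le Cke^{-k}(1+|\mu|)$. Dominated convergence now gives
$$\int[\nabla f+(a-b\mu)f]\,d\pi=0.$$
With $w=e^{\langle a,\eta\rangle-bA}$, this reads $\int\nabla(fw)\,w^{-1}d\pi=0$ for all $f\in C_c^\infty(H)$. So $w^{-1}\pi$ has zero distributional gradient on the connected open set $H$. It is therefore a multiple of Lebesgue measure. ∎

*Proof of Theorem 2.* Theorem 1 and Lemma 6 show that 1 implies 2, and give the stated update. Since $\lambda$ is bounded below, 2 implies 3.

Assume 3, and fix $n$ for which (L$_n$) holds. On the event $|O_n|\ge j$, let $\psi^*$ be the $j$th point of $O_n$ and $\eta^*$ its weight. Put
$$a=\xi(\psi^*)+\sum_{i\le n}\phi(X_i(\psi^*)),\qquad b=\lambda(\psi^*)+n,\qquad y_i=X_{n+i}(\psi^*).$$
Let $\mathcal F_r$ be generated by $X_{1:n}$ and the next $r$ scores at each of the *other* points of $O_n$. Let $\pi_r$ be the conditional law of $\eta^*$ given $\mathcal F_r$.

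By (L$_n$), $\int|\mu|\,d\pi_r<\infty$ almost surely. Given $\mathcal F_r$ and $\eta^*$, the $y_i$ are i.i.d. from $h(\cdot\mid\eta^*)$.

Suppose $k\ge r$ and (L$_{n+k}$) holds. Apply the tower property on each event $\{E[\,|\mu(\eta^*)|\mid X_{1:n}]\le C\}$ to obtain
$$E[\mu(\eta^*)\mid\mathcal F_r,y_{1:k}]=\frac{a+\sum_{i\le k}\phi(y_i)}{b+k}.$$
By Bayes' rule, $\pi_r$ almost surely satisfies (6) for all these $k$ and all $y$. Lemma 7 gives $\pi_r\propto e^{\langle a,\eta\rangle-bA}d\eta$ for every $r$.

By martingale convergence, this is also the law of $\eta^*$ given $\mathcal F_\infty=\bigvee_r\mathcal F_r$. The other weights in $O_n$ are $\mathcal F_\infty$-measurable up to null sets, by the law of large numbers and the injectivity of $\mu$.

Thus, given $X_{1:n}$, each observed weight has the law in (P$_n$) and is independent of the vector of the others. This is (P$_n$), and Theorem 1 gives 1. ∎

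## 5. Proof of Theorem 3

We use two classical theorems. Let $\Gamma$ be an infinite increasing sequence of positive reals whose gaps are bounded below by a positive constant. Put $\ell_\Gamma(r)=2\sum_{\gamma\in\Gamma,\,\gamma\le r}1/\gamma$.

**Müntz's theorem.** For $0<b<\infty$, the powers $t^\gamma$, $\gamma\in\Gamma$, span a dense subspace of $\{f\in C[0,b]:f(0)=0\}$ if and only if $\sum1/\gamma=\infty$.

**Malliavin's theorem** ([12]; see also [7, 15]). Let $W:\mathbb R\to[0,\infty)$ be increasing and convex, with $W(\eta)/\eta\to\infty$ as $\eta\to+\infty$. The functions $e^{\gamma\eta-W(\eta)}$, $\gamma\in\Gamma$, span a dense subspace of $C_0(\mathbb R)$ if and only if
$$\int_1^\infty\frac{W(\ell_\Gamma(r)-a)}{r^2}\,dr=\infty\quad\text{for every }a\in\mathbb R.$$

We identify $H$ with $(0,R)$ through $t=e^\eta$, so that $\mu=tZ'/Z\ge0$. Write
$$Z^n-1=\sum_{m\in\Lambda_n}\kappa_n(m)t^m,$$
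where every $\kappa_n(m)$ is positive. Note that (D$_n$) fails when $\mathcal X$ is finite.

**Lemma 8.** Suppose $\mathcal X$ is infinite. Let $p>0$, $c\in\mathbb R$, and
$$\Gamma=\{m+c:\ m\in\Lambda_n\cup\{0\},\ m+c>0\}.$$
The functions $t^\gamma Z^{-p}$, $\gamma\in\Gamma$, span a dense subspace of $C_0(0,R)$ if and only if (D$_n$) holds.

*Proof.* The difference $\ell_\Gamma-\ell_n$ is bounded and $A$ is increasing. So we may replace $\ell_n$ by $\ell_\Gamma$ in (D$_n$).

If $R=\infty$, apply Malliavin's theorem to $W=pA$. This function is superlinear because $\mathcal X$ is infinite.

If $R<\infty$, then (D$_n$) says exactly that $\sum1/\gamma=\infty$. When the sum diverges and a finite signed measure $\sigma$ annihilates our functions, Müntz's theorem on $[0,R]$ gives $Z^{-p}\sigma=0$. When the sum converges, some nonzero finite signed measure on $(0,R/2]$ annihilates all $t^\gamma$. Multiplying it by $Z^p$ gives a nonzero annihilator of our functions. ∎

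The next lemma is an identifiability statement for power-series mixtures; compare [14].

**Lemma 9.** Assume (D$_n$). Let $\tau$ be a locally finite signed measure on $(0,R)^K$ such that
$$\int\prod_j(Z(t_j)^n-1)\,d|\tau|<\infty,\qquad \int\prod_jt_j^{m_j}\,d\tau=0\quad\text{for all }m\in\Lambda_n^K.$$
Then $\tau=0$.

*Proof.* Let $K=1$ and $m_0=\min\Lambda_n$. We have $t^{m_0}Z^{1/2}\le C(Z^n-1)$ on $(0,R)$. Near zero this follows from $\kappa_n(m_0)>0$. Away from zero it follows from $t^{2m_0}\le CZ$, which holds because $\mathcal X$ is infinite.

So $t^{m_0}Z^{1/2}\tau$ is finite. It annihilates $t^{m-m_0}Z^{-1/2}$ for all $m\in\Lambda_n$ with $m>m_0$, and therefore vanishes by Lemma 8.

For $K>1$, fix $m_2,\dots,m_K$. By the case $K=1$, the first marginal of $\prod_{j\ge2}t_j^{m_j}\tau$ vanishes. Hence, for each compact $B\subset(0,R)$, the measure $\tau(B\times\cdot)$ satisfies the hypotheses in dimension $K-1$. Induction finishes the proof. ∎

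### Part (a)

Assume (D$_n$) and (L$_n$). Condition on $O_n$, and with $Q$ as in (2) put
$$\sigma=Q\Big/\prod_j(Z(t_j)^n-1).$$
By (2), the posterior given score totals $(m_1,\dots,m_K)\in\Lambda_n^K$ is proportional to $\prod_jt_j^{m_j}\,\sigma$.

Fix $j$ and the totals $m_i$ for $i\ne j$. Let $\sigma_j$ be the $j$th marginal of $\prod_{i\ne j}t_i^{m_i}\sigma$. It is nonzero, and $\int(Z^n-1)\,d\sigma_j<\infty$. With $\xi=\xi(\psi_j)$ and $\beta=\lambda(\psi_j)+n$, condition (L$_n$) says
$$\int t^m(\beta\mu-\xi)\,d\sigma_j=m\int t^m\,d\sigma_j,\qquad m\in\Lambda_n. \tag{7}$$

As in the discrete argument of [8], we pass to a tail integral. Put
$$T(t)=\int_{(t,R)}(\beta\mu-\xi)\,d\sigma_j,\qquad \tau=\sigma_j-T(t)\,\frac{dt}{t}.$$
The integral defining $T(t)$ converges absolutely for $t>0$, by (7). Tonelli's theorem and (7) give
$$m\int t^{m-1}|T|\,dt\le\int t^m(\beta\mu+|\xi|)\,d\sigma_j\le(m+2|\xi|)\int t^m\,d\sigma_j.$$
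Therefore $\int t^md|\tau|\le(2+2|\xi|)\int t^md\sigma_j$. Multiplying by $\kappa_n(m)$ and summing gives $\int(Z^n-1)\,d|\tau|<\infty$.

By Fubini's theorem and (7), $\int t^md\tau=0$ for all $m\in\Lambda_n$. Lemma 9 gives $\tau=0$.

It follows that $T$ is locally absolutely continuous and $T'=(\xi-\beta\mu)T/t$. So $T$ is a multiple of $t^\xi Z^{-\beta}$, and
$$\sigma_j\ \propto\ \omega_j:=t^{\xi-1}Z^{-\beta}\,dt=Z^{-n}\nu_{\psi_j}. \tag{8}$$

By (8), the ratio
$$\int\prod_it_i^{m_i}\,d\sigma\ \Big/\ \prod_i\int t^{m_i}\,d\omega_i$$
does not depend on $m_j$. This holds for every $j$, so the ratio is a constant $C$. Lemma 9 now gives $\sigma=C\bigotimes_j\omega_j$, which is (P$_n$).

Theorem 1 shows that the prior lies in $\mathcal C(\nu)$. The reverse implication is part of Theorem 2.

### Part (b)

Assume (D$_n$) fails. Put $\beta=\lambda+n$ and
$$f_m(\eta)=e^{(m+\xi)\eta-\beta A(\eta)},\qquad \Lambda'=\{m\in\Lambda_n\cup\{0\}:m+\xi>0\}.$$
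For $m\in\Lambda_n$, admissibility makes $f_m$ integrable. This forces $m+\xi>0$, so $\Lambda_n\subseteq\Lambda'$. If $\xi>0$, then $f_0$ is also integrable: it decays exponentially at $-\infty$, and elsewhere it is at most a constant times $f_m$. Lemma 6 therefore applies to every $f_m$ with $m\in\Lambda'$.

These functions do not span a dense subspace of $C_0(H)$. For infinite $\mathcal X$ this is Lemma 8, and for finite $\mathcal X$ there are only finitely many of them. Choose a nonzero signed measure $\zeta$ on $H$, of total variation at most $1/2$, that annihilates them all. Put
$$w(\eta)=\zeta((-\infty,\eta]),\qquad \rho=(1+w)\nu.$$
Then $\nu/2\le\rho\le3\nu/2$. The function $w$ is right-continuous, is not identically zero, and tends to zero at $-\infty$. So $\rho$ is not proportional to $\nu$.

For $m\in\Lambda'$, Lemma 6 and Fubini's theorem give
$$\int(m+\xi-\beta\mu)f_m\,(1+w)\,d\eta=\int f_m'\,w\,d\eta=-\int f_m\,d\zeta=0. \tag{9}$$

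Take $\Psi=[0,1]$, and let $N$ be Poisson with intensity $d\psi\,\rho(d\eta)$. By Theorem 1, an observed atom with total $m$ has posterior density proportional to $f_m(1+w)$. Thus (9) gives (L$_n$). However, (P$_n$) fails for $\nu$, so this prior is outside $\mathcal C(\nu)$.

Finally, let $1\le k<n$ with $\lambda+k>0$, and let $\psi\in O_k$. The posterior mean $v=E[\mu(\eta_\psi)\mid X_{1:k}]$ is finite by Lemma 6 and the bound $\rho\le3\nu/2$. The tower property gives
$$(\lambda+n)v=\xi+\sum_{i\le k}X_i(\psi)+(n-k)v,$$
which is (L$_k$).

### Part (c)

If (D$_n$) holds, apply the passage from (7) to (8) to the measure $Z^{-n}\pi$. That argument does not use admissibility, and it gives $\pi\propto t^{\xi-1}Z^{-\lambda}dt$.

If (D$_n$) fails and $\nu$ is finite, then $\xi>0$, so (9) also holds for $m=0$. The normalization of $\rho$ is the required prior. ∎

## 6. Corollaries and examples

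*Proof of Corollary 4.* Here $\ell_n(r)=2\log r+O(1)$ for every $n$. If $R<\infty$, then (D$_n$) holds. If $R=\infty$, the substitution $t=r^2e^{-a}$ turns (D$_n$) into the stated integral condition, which does not involve $n$. Apply Theorem 3.

For $\kappa(x)=(x!)^{-s}$, put $u=t^{1/s}$, so that $Z(t)=\sum_x(u^x/x!)^s$. The largest term and the bound $u^x/x!\le2^{-x}e^{2u}$ show that $\log Z(t)\asymp t^{1/s}$ as $t\to\infty$. The integral diverges exactly when $s\le2$. ∎

*Proof of Corollary 5.* The first condition is equivalent to $N$ being conditionally Poisson with intensity $G\otimes\nu$, for a finite diffuse random measure $G$.

Given $G$, the counts $K=|O_1\cap B|$ and $U=|(O_2\setminus O_1)\cap B|$ are Poisson with means $cG(B)$ and $c'G(B)$. Here $c=\nu(q_1)$ and $c'=\nu(q_2-q_1)$ lie in $(0,\infty)$. Moreover, $U$ is conditionally independent of $X_1$ given $G$.

So the second condition says that $E[G(B)\mid X_1]$ is a finite constant $g_B$. This holds when $G$ is deterministic. Conversely, it implies
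$$c\,E[G(B)^2]=E[K\,G(B)]=g_B\,E[K]=c\,g_B^2.$$
Hence $G(B)=g_B$ almost surely. Applying this on a countable generating algebra shows that $G$ is deterministic. ∎

**Bernoulli scores.** Let $0\le\alpha<1$ and $c>-\alpha$. Suppose that, for infinitely many $n$, a feature seen $m\ge1$ times in $n$ observations recurs with conditional probability $(m-\alpha)/(c+n)$. By Theorem 2, the prior is a three-parameter beta process, with Lévy density $p^{-1-\alpha}(1-p)^{c+\alpha-1}$ and a possibly random base measure. By Theorem 3(b), finitely many $n$ never suffice.

**Poisson scores.** Let $0\le\alpha<1$ and $\lambda>0$. Suppose that, at the atoms of $X_1$,
$$E[X_2(\psi)\mid X_1]=\frac{X_1(\psi)-\alpha}{\lambda+1}.$$
By Theorem 3(a), this one identity forces a generalized gamma process, with Lévy density $t^{-1-\alpha}e^{-\lambda t}$ and a possibly random base measure.

**Every threshold occurs.** Fix $n\ge2$. Let $\mathcal X$ consist of the nonnegative integers whose binary ones all lie in positions from a single residue class modulo $n$. Put $\kappa=1$ on $\mathcal X$, so that $R=1$.

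Every positive integer lies in $\Lambda_n$, so (D$_n$) holds. On the other hand, $|\mathcal X\cap[0,r]|=O(r^{1/n})$, so $|\Lambda_{n-1}\cap[1,r]|=O(r^{1-1/n})$. Hence $\sum_{m\in\Lambda_{n-1}}1/m<\infty$, and (D$_k$) fails for every $k<n$. The least sample size at which linearity characterizes conjugacy is therefore exactly $n$.
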